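# Smoothing equations with similarity weights: the boundary case, index one, and arbitrary inhomogeneous terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meiners and Mentemeier described the solutions of $X\overset d=C+\sum_jT_jX_j$ for complex and similarity weights. They assumed a negative derivative, an $x\log x$ moment, convergence of the inhomogeneous series and, at index one, smoothness and further moments. We remove all of these assumptions when the number $N$ of summands has finite mean. For $\mathbb EN=\infty$ we prove the classification in each of the three standard regimes of the scalar theory, and we show by example that some such condition is needed. We also give necessary and sufficient conditions for uniform integrability of the complex Biggins martingale.

## 1. Introduction

### 1.1 Setting

Let $(C,T_1,\dots,T_N)$ be random, with arbitrary dependence. Here $N<\infty$ a.s., $\mathbb EN\in(1,\infty]$, $C\in\mathbb R^d$, and each $T_j$ is a similarity, that is, a positive multiple of an orthogonal matrix. Complex weights are included by taking $d=2$. We study

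$$X\overset d=C+\sum_{j=1}^NT_jX_j,\tag{1}$$

where the $X_j$ are i.i.d. copies of $X$, independent of $(C,T_1,\dots,T_N)$.

Write $|u|$ for the operator norm and $m(s)=\mathbb E\sum_j|T_j|^s$. Call $\alpha>0$ the *index* if $m(\alpha)=1<m(s)$ for $0\le s<\alpha$. Put

$$A_j=|T_j|^\alpha,\qquad \bar A=\sum_jA_j,\qquad \tilde A=\sum_jA_j\log^+(1/A_j).$$

Define a real random variable $\xi$ by $\mathbb Ef(\xi)=\mathbb E\sum_jA_jf(-\log A_j)$, so that $\mathbb E\xi=-\alpha m'(\alpha)$.

**Hypothesis (H).** The index exists and at least one of the following holds.

- **(R)** $0<\mathbb E\xi<\infty$ and $\mathbb E[\bar A\log^+\bar A]<\infty$.
- **(B)** $\mathbb E\xi=0$, $\mathbb E\xi^2<\infty$ and $\mathbb E[\bar A(\log^+\bar A)^2+\tilde A\log^+\tilde A]<\infty$.
- **(E)** $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$.

Attach i.i.d. copies $(C(v),T_1(v),\dots,T_{N(v)}(v))$, called marks, to the vertices of the Galton–Watson tree they generate. Set

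$$L(\varnothing)=I,\quad L(vj)=L(v)T_j(v),\quad S(v)=-\alpha\log|L(v)|,\quad B_n^*=\sum_{|v|<n}L(v)C(v).$$

A *tree variable* $Z$ is a measurable function of the marked tree, and $Z_v$ is the same function of the subtree at $v$. Under (H) there is a finite tree variable $W\ge0$, not a.s. zero, with $W=\sum_jA_jW_j$. It is the limit of the additive martingale under (R) and of the derivative martingale under (B).

Let $U$ be the smallest closed group of similarities that a.s. contains all $T_j$, and let

$$V=\{x\in\mathbb R^d: ux=|u|^\alpha x\text{ for all }u\in U\}.$$

Then $V=\{0\}$ unless $\alpha=1$.

### 1.2 Previous results

- For similarity weights, the best classification I know is that of Meiners and Mentemeier [19]. It assumes (R) and convergence in probability of $B_n^*$. For $\alpha=1$ it also assumes a spread-out condition and higher logarithmic moments, with a rotation group that is finite or contains $SO(d)$.
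- For real scalar weights, Iksanov and Meiners [14], extending [4], treat the non-lattice case under (R) or (E), assuming convergence of $B_n^*$. At $\alpha=1$ they need extra moments, and for mixed signs also (R) and a spread-out condition.
- For nonnegative weights and nonnegative solutions, the classification is known under (R) or (E) (Alsmeyer, Biggins and Meiners [2]) and under (B) (Alsmeyer and Mallein [3]).
- For the complex martingale $\sum_{|v|=n}L(v)$, sufficient conditions for nondegenerate convergence are due to Biggins [5] and to Kolesko and Meiners [16], who use a moment of order $x^\alpha\log^{2+\varepsilon}x$. Iksanov, Liang and Liu [13] characterise $L^p$-convergence, under additional assumptions when $p<2$. Both [19] and [13] pose the problem of finding an equivalent condition for nondegenerate or $L^1$ convergence.

### 1.3 New results

For $c\in V$, let $\mathcal S_c$ be the set of Lévy exponents $\psi$ such that

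$$\psi(u^{\mathsf T}x)=|u|^\alpha\big(\psi(x)+i\langle c,x\rangle\log|u|\big),\qquad u\in U,\ x\in\mathbb R^d.$$

Thus $\mathcal S_0$ consists of the strictly $(U,\alpha)$-stable exponents of [19]. Each $\mathcal S_c$ contains $-\frac\pi2|\langle c,x\rangle|+i\langle c,x\rangle\log|\langle c,x\rangle|$, so it is nonempty.

**Theorem 1.** *Assume (H), and let $C$ be arbitrary. The solutions of (1) are exactly the laws of*

$$Z+Y_W,$$

*where, for some $c\in V$, $Y$ is a Lévy process independent of the tree with exponent $\psi\in\mathcal S_c$, and $Z$ is a tree variable satisfying*

$$Z=C+\sum_jT_jZ_j+c\sum_jA_jW_j\log|T_j|\quad\text{a.s.}\tag{2}$$

*The vector $c$ is the same for all solutions. It is zero if $\alpha\ne1$, or if $B_n^*$ converges in probability, in particular if $C=0$. The law determines $(Z,\psi)$ up to the changes $(Z+Ww,\psi-i\langle w,\cdot\rangle)$ with $w\in V$.*

Nonzero $c$ does occur. For $X\overset d=1+(X_1+X_2)/2$, equation (2) holds with $W=1$, $Z=0$ and $c=1/\log2$.

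Two solutions of (2) differ by an element of the space $\mathcal E$ of tree variables with $Z=\sum_jT_jZ_j$. Put $M_n(w)=B_n^*+\sum_{|v|=n}L(v)w$.

**Theorem 2.** *Assume (H).*

*(a) If $\alpha<1$, then $\mathcal E=\{0\}$.*

*(b) If $\alpha=1$, then $\mathcal E=\{Ww:w\in V\}$.*

*(c) If $\alpha>1$, every solution $Z$ of (2) is integrable and equals $\lim_nM_n(\mathbb EZ)$. If $\alpha>2$, every solution of (1) is a point mass.*

**Corollary.** *Suppose only that $1<\mathbb EN<\infty$. Then either every solution of (1) is a point mass, or (E) holds with $\alpha\le2$ and Theorems 1 and 2 describe all solutions.*

**Theorem 3.** *Assume (H).*

*(a) Let $1<\alpha\le2$ and $w\in\mathbb R^d$, and put*

$$D=C+\sum_jT_jw-w,\qquad p(t)=\mathbb E\min\{e^{-2t/\alpha}|D|^2,\ e^{-t/\alpha}|D|\}.$$

*Then $M_n(w)$ is a uniformly integrable martingale (equivalently, (2) has a solution with mean $w$) if and only if $D$ is integrable and centred and $\sum_vp(S(v))<\infty$ a.s.*

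*(b) For integrable $D$, this series condition has the following explicit forms. Under (R) or (B), it is equivalent to $\mathbb E|D|^\alpha<\infty$ when $\alpha<2$, and to $D=0$ when $\alpha=2$. Whenever $\mathbb E\xi>0$, it is equivalent to*

$$\int_0^\infty\frac{p(t)}{1-\mathbb E\exp(-e^{-t}W)}\,dt<\infty .$$

*(c) If $\alpha<1$ and (R) or (B) holds, then (1) has a solution if and only if $\mathbb E|C|^\alpha<\infty$.*

In particular, take complex weights with $\mathbb E\sum_jT_j=1$ and $1<\alpha<2$, under (R) or (B). Then **the martingale $\sum_{|v|=n}L(v)$ is uniformly integrable if and only if $\mathbb E|\sum_jT_j|^\alpha<\infty$.** If this moment is infinite, the martingale has no nonzero limit in probability: such a limit would lie in $\mathcal E$ and would have nonzero mean by Theorem 2(c).

**Theorem 4.** *There is a law of $N$ on $\{2,3,\dots\}$ with the following property. For every $\alpha\in(0,2)$, the equation*

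$$X\overset d=N^{-1/\alpha}(X_1+\dots+X_N),$$

*which has index $\alpha$ and $\bar A\equiv1$, has for every $\gamma\in(\alpha,2]$ a solution that is a scale mixture of symmetric $\gamma$-stable laws. These solutions are distinct, and none has the form in Theorem 1.*

So the existence of an index is not sufficient, even together with the strongest moment condition on $\bar A$.

**Scope and credit.** I do not give a moment criterion for existence when $\alpha=1$ and $C\neq0$, or an explicit form of the series test when $\mathbb E\xi=0$ and (B) fails. Sums of nonnegative marks in the critical case are studied in [8] and in the recent preprint [20], and I claim no priority for Lemma 7.1 or Theorem 3(c).

Multiplicative martingales and their infinitely divisible limits come from [6, 9, 4]. The scheme "overshoot estimate, domination by $W$, Choquet–Deny" follows [3, 19]. The main new tools are a Liouville theorem for non-integrable $W$ (Proposition 4.2) and the index-one arguments of Sections 5.3 and 6, which need no rate of convergence in renewal theory.

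## 2. Preliminaries

We assume (H), except in Lemma 6.1 and Section 8. The letter $K$ denotes constants that may change from line to line.

### 2.1 The associated random walk

Let $(S_n)$ be a random walk from $0$ with steps distributed as $\xi$. The many-to-one formula says that summing $e^{-S(v)}f(\text{path to }v)$ over $|v|=n$ and taking expectations gives $\mathbb Ef(S_1,\dots,S_n)$.

We have $\xi\not\equiv0$, since $m(0)>1$. Under (E), $\mathbb Ee^{\varepsilon\xi}=m(\alpha(1-\varepsilon))\in(1,\infty)$ for small $\varepsilon>0$. Letting $\varepsilon\downarrow0$ shows that $\xi$ is integrable with $\mathbb E\xi\ge0$. So in all three regimes $\limsup S_n=\infty$.

For $t,b\geq0$ put

$$\sigma(t)=\inf\{n:S_n>t\},\qquad O_t=S_{\sigma(t)}-t,\qquad \tau_b=\inf\{n:S_n<-b\}.$$

We use the following classical facts [11, Chapters XI, XII, XVIII].

**(W1)** For each $b$, $\sup_x\sum_n\mathbb P(S_n\in[x,x+1],\,n<\tau_b)<\infty$. Indeed, split the path at its first minimum. The killed Green measure is then the strict descending ladder renewal measure, restricted to $[-b,0]$, convolved with the weak ascending one. If $\mathbb E\xi>0$, the bound holds without killing.

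**(W2)** Under (R) or (B), $\mathbb EO_0<\infty$. Hence $(O_t)_{t\geq0}$ is tight and $\sup_{s\le t}\mathbb EO_s=o(t)$. Under (B) the same holds for downward passage, so optional stopping gives, for every finite stopping time $\sigma$,

$$\mathbb E[S_\sigma+b;\ \sigma<\tau_b]\le K(1+b).\tag{3}$$

**(W3)** By duality, $\mathbb P(O_0>y)\le K\sum_{k\ge0}\mathbb P(\xi>y+k)$. So under (E), $O_0$ has an exponential moment.

### 2.2 Exploring the tree

The sums $\sum_{|v|=n}e^{-S(v)}$ form a nonnegative martingale with mean one. Hence

$$\mathbb P(\inf_vS(v)<-b)\le e^{-b}.\tag{4}$$

Let $M=\limsup_n\max_{|v|=n}e^{-S(v)}$. Then $M$ is integrable, $M=\max_jA_jM_j$, and $\mathbb EM=\mathbb E\sum_jA_jM_j$. So a.s. at most one $M_j$ is nonzero. Since $\mathbb P(N\ge2)>0$, we get $M=0$. Thus for every $t$ only finitely many vertices have $S(v)\le t$.

Start with $\mathcal L_0=\{\varnothing\}$. Given $\mathcal L_k$, let $v_k$ be its element with least $S$, breaking ties lexicographically. Reveal the mark of $v_k$ and replace $v_k$ by its children to obtain $\mathcal L_{k+1}$. If $\mathcal L_k$ is empty, nothing happens.

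Let $\mathcal G_k$ be generated by the first $k$ revealed marks, and let $B_k=\sum_{i<k}L(v_i)C(v_i)$. Given $\mathcal G_k$, the subtrees rooted in $\mathcal L_k$ are independent copies of the tree. Every vertex is eventually explored, and $\min_{\mathcal L_k}S\to\infty$.

Let $\kappa(t)$ be the first $k$ with $\min_{\mathcal L_k}S>t$. Write $\mathcal C_t=\mathcal L_{\kappa(t)}$ and $\mathcal H_t=\mathcal G_{\kappa(t)}$. The set $\mathcal C_t$ consists of the vertices at which $S$ first exceeds $t$ along their ancestral line. Hence

$$\mathcal C_t=\bigcup_j\ j\,(\mathcal C_{t-S(j)})_j,\qquad t\ge0.\tag{5}$$

### 2.3 The variable $W$

When the index exists, some law on $[0,\infty)$ other than $\delta_0$ has a Laplace transform satisfying $\varphi(s)=\mathbb E\prod_j\varphi(sA_j)$ ([17, Theorem 1.1]; see also [2, Section 2]). We make the following choices.

- Under (R), take the law of $\lim\sum_{|v|=n}e^{-S(v)}$, which has mean one [18].
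- Under (B), that limit is zero [18]. Take instead the law of $\lim\sum_{|v|=n}S(v)e^{-S(v)}$, which is finite, nonnegative and not a.s. zero [1, Proposition A.3], [10].

Both chosen limits satisfy $W=\sum_jA_jW_j$. Put

$$q(t)=1-\varphi(e^{-t}),\qquad \ell(t)=-\varphi'(e^{-t}).$$

Then $q$ is nonincreasing and $\ell$ is nondecreasing. The next lemma is essentially known [6, 2, 3].

**Lemma 2.1.** *There is a tree variable $W=\sum_jA_jW_j$ with Laplace transform $\varphi$ such that*

$$\sum_{v\in\mathcal L_k}q(S(v))\to W\quad\text{a.s.}\tag{6}$$

*As $t\to\infty$, we have $\ell(t+y)/\ell(t)\to1$ for each $y$, and*

$$e^tq(t)\sim\ell(t)\sim\mathbb E[W;W\le e^t],\qquad \mathbb P(W>e^t)=o(q(t)).$$

*Moreover, $\ell$ is bounded under (R), and $\ell(t)=O(t)$ under (B).*

*Proof.* The function $g(t)=e^tq(t)$ is nondecreasing, and $\log g$ is 1-Lipschitz. Telescoping the equation for $\varphi$ gives

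$$g(t)=\mathbb E\sum_jA_j\,g(t+S(j))\prod_{i<j}\varphi(e^{-t}A_i).$$

By Fatou's lemma, any limit $f$ of $g(t_n+\cdot)/g(t_n)$ with $t_n\to\infty$ satisfies $f(x)\ge\mathbb Ef(x+\xi)$. Stopping at $\sigma(y)$ gives $f(x)\ge f(x+y)$ for $y\geq0$. As $f$ is nondecreasing, $f\equiv1$. So $(1-\varphi(s))/s$ is slowly varying at $0$, and the asymptotic relations follow from Karamata's theorems [7, Corollary 8.1.7].

For each $s>0$, the bounded martingale $\prod_{\mathcal L_k}\varphi(se^{-S(v)})$ converges. Since $-\log\varphi(se^{-t})\sim sq(t)$, the limit (6) exists in $[0,\infty]$ and the martingale limit is $e^{-sW}$. Thus $W$ has transform $\varphi$ and is finite. Its recursion follows from (5).

If $W'$ is any tree variable with the same transform and recursion, the martingale equals $\mathbb E[e^{-sW'}\mid\mathcal G_k]$, so $W'=W$. This identifies $W$ under (R) and (B).

Under (R), $\ell\le\mathbb EW=1$. Under (B), Fatou's lemma and (3) give $\mathbb E[W;\inf S\ge-b]\le K(1+b)$. With (4), this yields $\ell(b)\le\mathbb E[W\wedge e^b]\le K(1+b)$. ∎

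We will use that $q(t)\asymp e^{-t}\ell(t)$ on $[0,\infty)$, and Potter's bound

$$\ell(t+y)\le K_\varepsilon e^{\varepsilon y}\ell(t),\qquad t,y\ge0,\ \varepsilon>0.\tag{7}$$

## 3. Overshoots and domination

**Proposition 3.1.** *(a) For every $\varepsilon>0$,*

$$\lim_{R\to\infty}\limsup_{t\to\infty}\ \mathbb P\Big(\sum_{v\in\mathcal C_t,\ S(v)>t+R}q(S(v))>\varepsilon\Big)=0 .$$

*(b) Under (E), the family $\sum_{v\in\mathcal C_t}(S(v)-t)\,q(S(v))$, $t\geq0$, is tight.*

*Proof.* **Regime (R).** The sum in (a) has expectation at most $K\mathbb P(O_t>R)$, and (W2) applies.

**Regime (B).** By (4), we may restrict to the event $\{\inf S\ge-b\}$ for fixed $b$. The expectation of the sum on this event is at most

$$K\,\mathbb E[1+S_{\sigma(t)};\ O_t>R,\ \sigma(t)<\tau_b].$$

Paths with $\sigma(t/2)=\sigma(t)$ make a step larger than $t/2$ from $[-b,t/2]$. By (W1), for $t\geq1$ they contribute at most

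$$K_b\,t\,\mathbb E[1+t+\xi;\ \xi>t/2]\le K_b\,\mathbb E[\xi^2;\ \xi>t/2]\to0 .$$

For the other paths, apply the Markov property at $\sigma(t/2)$. By (3), $\mathbb P(\sigma(t/2)<\tau_b)\le K_b/t$. So they contribute at most

$$\frac{K_b}t\sup_{s\le t}\mathbb E[1+t+O_s;\ O_s>R]\le K_b\sup_s\mathbb P(O_s>R)+o(1).$$

Now let $R\to\infty$.

**Regime (E).** It suffices to prove (b). For $s\ge0$, define a probability measure on $(0,\infty)$ by

$$\pi_s=\ell(s)^{-1}\,\mathbb E\sum_{v\in\mathcal C_0}e^{-S(v)}W_v\exp(-e^{-s}W)\,\delta_{S(v)} .$$

Since $W\ge e^{-S(v)}W_v$, the many-to-one formula and (7) give

$$\pi_s(dy)\le\frac{\ell(s+y)}{\ell(s)}\mathbb P(O_0\in dy)\le K_\varepsilon e^{\varepsilon y}\,\mathbb P(O_0\in dy).$$

By (W3), the $\pi_s$ have uniformly exponential tails. Also $\sup_s\pi_s((0,\delta])\le\frac12$ for small $\delta$.

Let $J_0=0<J_1<\cdots$ be the Markov chain whose increment from $s$ has law $\pi_s$. Its expected number of visits to a unit interval is uniformly bounded. Its mean overshoot over any level $t$ is therefore at most

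$$K\sum_{k\ge0}\sup_s\int_{[k,\infty)}y\,\pi_s(dy)<\infty.$$

Let $\mathcal K_n$ be the $n$th ladder generation, obtained by iterating $\mathcal C_0$ in the subtrees. For $v\in\mathcal K_n$, let $v^i$ be its ancestor in $\mathcal K_i$. Then

$$\mathbb E\sum_{v\in\mathcal K_n}e^{-S(v)}W_v\,e^{-W}f(S(v^1),\dots,S(v^n))=\ell(0)\,\mathbb Ef(J_1,\dots,J_n).$$

This follows by induction on $n$. The subtree at $v\in\mathcal K_n$ enters the term of $v$ only through $W_v\exp(-e^{-S(v)}W_v)$, which has conditional mean $\ell(S(v))$. Expanding the factor $W_v$ over the next ladder generation splits this mean according to $\pi_{S(v)}$.

Applying the identity at the first passage over $t$ gives

$$\sup_t\mathbb E\Big[e^{-W}\sum_{v\in\mathcal C_t}(S(v)-t)e^{-S(v)}W_v\Big]<\infty .$$

Finally, put $\Pi_t=\prod_{\mathcal C_t}\varphi(e^{-S(v)})$. For $v\in\mathcal C_t$ we have $\mathbb E[W_ve^{-W}\mid\mathcal H_t]\ge\ell(S(v))\Pi_t$. Since $\Pi_t\to e^{-W}>0$, we have $\inf_t\Pi_t>0$ a.s., and (b) follows. ∎

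**Lemma 3.2.** *(a) There are $R,\delta>0$ such that, for all large $t$,*

$$\mathbb P\big(\#\{v\in\mathcal C_t:S(v)\le t+R\}\ge\delta/q(t)\big)\ge\delta .$$

*(b) Let $p\ge0$ be nonincreasing. If $\sum_{\mathcal C_t}p(S(v))$ is tight as $t\to\infty$, then $p=O(q)$ at infinity. If it tends to $0$ in probability, then $p=o(q)$.*

*(c) Let $Y\ge0$ be a finite tree variable with $Y=\sum_jA_j^\beta Y_j$, where $\beta>0$. Then $Y\le KW$ if $\beta=1$, and $Y=0$ otherwise.*

*Proof.* Part (a) follows from (6), Proposition 3.1(a) and $\mathbb P(W>0)>0$.

For (b), the sum is at least $\delta p(t+R)/q(t)$ with probability at least $\delta$, and $q(t)\sim e^Rq(t+R)$.

For (c), put $p(t)=1-\mathbb E\exp(-e^{-\beta t}Y)$. Convergence of $\mathbb E[e^{-sY}\mid\mathcal H_t]$ shows that

$$\sum_{\mathcal C_t}p(S(v)-\beta^{-1}\log s)\to sY .$$

By (b), $p=O(q)$. Then (6) gives $sY\le Ks^{1/\beta}W$ for every $s>0$, with $K$ independent of $s$. ∎

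## 4. A Liouville theorem

Give $U$ the bi-invariant metric

$$\operatorname{dist}(u,u')=\big|\log|u|-\log|u'|\big|+\big|u/|u|-u'/|u'|\big| .$$

Closed balls are compact. Let $\mu=\mathbb E\sum_jA_j\delta_{T_j}$. This is a probability measure whose support generates $U$ as a closed group. The next lemma is a case of Guivarc'h's Choquet–Deny theorem [12]; we include a proof.

**Lemma 4.1.** *A bounded Lipschitz function $f$ on $U$ with $f(u)=\int f(ua)\,\mu(da)$ is constant.*

*Proof.* Let $\Gamma$ be the closed semigroup generated by $I$ and $\operatorname{supp}\mu$. Fix $a\in\operatorname{supp}\mu$ and put $\delta=\sup_u(f(au)-f(u))$.

Choose $u_n$ approaching this supremum such that $f(u_n\,\cdot)\to f_1$ locally uniformly and $u_n/|u_n|\to o$. Put $a'=o^{-1}ao\in U$. The function $x\mapsto f_1(a'x)-f_1(x)$ is harmonic and attains its maximum $\delta$ at $I$. Hence it equals $\delta$ on $\Gamma$.

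The closure of $\{x/|x|:x\in\Gamma\}$ is a closed subsemigroup of $O(d)$, hence a group. It contains the orthogonal part of every element of $U$, so it contains $o^{-1}$. Thus there are $x_n\in\Gamma$ with $x_n^{-1}a'x_n\to a$.

A limit $f_2$ of $f_1(x_n\,\cdot)$ satisfies $f_2(ay)-f_2(y)=\delta$ for all $y\in\Gamma$. Taking $y=a^k$ and using boundedness gives $\delta=0$. The same holds for $-f$. So $f(a\,\cdot)=f$ for all $a\in\operatorname{supp}\mu$, and hence for all $a\in U$. ∎

**Proposition 4.2.** *Let $\Phi(u)$, $u\in U$, be real tree variables. Suppose that a.s., for all $u,u'$,*

$$|\Phi(u)|\le KW,\qquad|\Phi(u)-\Phi(u')|\le KW\operatorname{dist}(u,u'),\qquad\Phi(u)=\sum_jA_j\Phi_j(uT_j).$$

*Then there is a constant $\gamma$ such that a.s. $\Phi(u)=\gamma W$ for all $u$.*

*Proof.* Since $\mathbb EW$ may be infinite, we use the damped means

$$g_t(u)=\ell(t)^{-1}\,\mathbb E[\Phi(u)\exp(-e^{-t}W)] .$$

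These are uniformly bounded and uniformly Lipschitz. For $s\le t$ we have $|\ell(t)g_t-\ell(s)g_s|\le K(\ell(t)-\ell(s))$. Therefore

$$\sup_{|y|\le R}\|g_{t+y}-g_t\|_\infty\to0\quad\text{for each }R.\tag{8}$$

Conditioning on the root's mark gives

$$g_t(u)=\mathbb E\sum_j\omega_j(t)\,g_{t+S(j)}(uT_j),\qquad \omega_j(t)=A_j\frac{\ell(t+S(j))}{\ell(t)}\prod_{i\ne j}\varphi(e^{-t}A_i).$$

Here $\omega_j(t)\to A_j$, and the case $\Phi\equiv W$ shows that $\mathbb E\sum_j\omega_j(t)=1$. Scheffé's lemma and (8) give

$$\sup_u\Big|g_t(u)-\int g_t(ua)\,\mu(da)\Big|\to0 .$$

So every locally uniform limit of translates $g_{t_n}(u_n\,\cdot)$ with $t_n\to\infty$ is constant, by Lemma 4.1. By Arzelà–Ascoli, the oscillation of $g_t$ on balls of fixed radius tends to $0$, uniformly in the centre.

Choose $a_t\in U$ with $t+\alpha\log|a_t|$ bounded, and put $\gamma_t=g_t(a_t)$. Expanding $\Phi(u)$ and $W$ over $\mathcal C_t$ gives

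$$\big|\mathbb E[(\Phi(u)-\gamma_tW)e^{-W}\mid\mathcal H_t]\big|\le\sum_{v\in\mathcal C_t}e^{-S(v)}\ell(S(v))\,\big|g_{S(v)}(uL(v))-\gamma_t\big| .$$

The last factor is bounded, and it tends to $0$ uniformly over $t<S(v)\le t+R$. By (6) and Proposition 3.1(a), the right side tends to $0$ in probability. Along a sequence with $\gamma_t\to\gamma$, martingale convergence yields $(\Phi(u)-\gamma W)e^{-W}=0$. ∎

## 5. Proof of Theorem 1

### 5.1 Disintegration

We take Lévy triplets relative to the truncation $h(y)=y/(1\vee|y|)$, and use the classical theorem on null arrays [15, Theorem VII.2.35] in the following form.

Suppose that, for each $k$, the finitely many vectors $\eta_{k,v}$ are independent, and that $\max_v\mathbb P(|\eta_{k,v}|>\varepsilon)\to0$ for all $\varepsilon>0$. Suppose that $b_k+\sum_v\eta_{k,v}$ converges in law for some constants $b_k$. Then the limit is infinitely divisible, and its triplet $(b,\Sigma,\nu)$ satisfies

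$$\sum_v\mathbb Ef(\eta_{k,v})\to\int f\,d\nu,\qquad b_k+\sum_v\mathbb Eh(\eta_{k,v})\to b\tag{9}$$

for all bounded continuous $f$ vanishing near $0$.

Let $X$ solve (1). Let $Q^{(k)}$ be the conditional law, given $\mathcal G_k$, of $B_k+\sum_{\mathcal L_k}L(v)X_v$, where the $X_v$ are i.i.d. copies of $X$ independent of the tree. By (1), this is a measure-valued martingale. It converges vaguely a.s. to a measure $Q$ whose mean is the law of $X$. So $Q$ has mass one, and the convergence is weak. By (5), its Fourier transform satisfies

$$\hat Q(x)=e^{i\langle C,x\rangle}\prod_j\hat Q_j(T_j^{\mathsf T}x).\tag{10}$$

Conversely, suppose a probability-valued tree variable $Q$ satisfies (10). Then $\mathbb EQ$ solves (1), and its martingale is $\mathbb E[Q\mid\mathcal G_k]$. Hence *solutions of (1) correspond bijectively to solutions of (10)*. This step uses only the exploration, not (R), (B) or (E).

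The conditional array is null, so $Q$ is a.s. infinitely divisible. Let $(Z^0,\Sigma,\nu)$ be its triplet. By (10),

$$\nu=\sum_j(T_j)_*\nu_j,\qquad\Sigma=\sum_jT_j\Sigma_jT_j^{\mathsf T}.$$

### 5.2 Identifying the triplet

**The Lévy measure.** By (9) and Lemma 3.2(b), $\mathbb P(|X|^\alpha>e^t)=O(q(t))$. Using (9) again, with (6), we get

$$\nu(|y|>r)\le KWr^{-\alpha},\qquad r>0 .$$

So for $f\in C_c^1(\mathbb R^d\setminus\{0\})$, Proposition 4.2 applies to

$$\Phi(u)=|u|^{-\alpha}\int f(uy)\,\nu(dy).$$

A countable determining family of such $f$ gives $\nu=W\bar\nu$, where $\bar\nu$ is a deterministic Lévy measure with $u_*\bar\nu=|u|^\alpha\bar\nu$ for $u\in U$.

**The Gaussian part.** Apply Lemma 3.2(c) to $\operatorname{tr}\Sigma$, with $\beta=2/\alpha$. If $\alpha\ne2$, then $\Sigma=0$. If $\alpha=2$, then $\operatorname{tr}\Sigma\le KW$, and Proposition 4.2 applies to $|u|^{-2}\langle x,u\Sigma u^{\mathsf T}x\rangle$. In both cases $\Sigma=W\bar\Sigma$, with $\bar\Sigma$ deterministic and $u\bar\Sigma u^{\mathsf T}=|u|^\alpha\bar\Sigma$.

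**The drift.** The exponent $\psi_0$ of $(0,\bar\Sigma,\bar\nu)$ therefore satisfies

$$\psi_0(u^{\mathsf T}x)=|u|^\alpha\big(\psi_0(x)+i\langle b(u),x\rangle\big),$$

where $b$ is continuous and $b(uu')=b(u)+|u|^{-\alpha}u\,b(u')$. Both $V$ and $V^\perp$ are $U$-invariant.

The $V$-component of $b$ is a continuous homomorphism. It vanishes on the compact group $U_0=U\cap O(d)$, so it equals $c\log|u|$ for some $c\in V$.

The other component $b^\perp$ defines an affine action $y\mapsto|u|^{-\alpha}uy+b^\perp(u)$ on $V^\perp$. We claim that this action has a fixed point. Averaging over $U_0$ shows that the $U_0$-fixed points form a nonempty affine subspace $F$. The group $U$ acts on $F$ through the abelian group $U/U_0$.

Choose a finite convex combination of these affine maps whose linear part has no nonzero fixed vector:

- If $\alpha\ne1$, take a single $u$ with $|u|\ne1$.
- If $\alpha=1$, average finitely many $u$ whose orthogonal parts have common fixed space $V$, and use strict convexity of the norm.

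This combination has a unique fixed point $\gamma$ in $F$, and it commutes with the action on $F$. So $\gamma$ is fixed by all of $U$.

It follows that $\psi=\psi_0+i\langle\gamma,\cdot\rangle\in\mathcal S_c$. With $Z=Z^0-\gamma W$ we have

$$\hat Q(x)=\exp\big(i\langle Z,x\rangle+W\psi(x)\big).$$

For any $Q$ of this form with $\psi\in\mathcal S_c$, identity (10) is equivalent to (2). This proves both inclusions in Theorem 1.

### 5.3 Uniqueness of $c$

We first record a special case of (9). Suppose a tree variable $Z$ equals, for every $k$, a $\mathcal G_k$-measurable vector $b_k$ plus $\sum_{\mathcal L_k}\zeta_v$, where the $\zeta_v$ conditionally form an independent null array. The conditional law of $Z$ tends to $\delta_Z$, so a.s.

$$\sum_{\mathcal L_k}\mathbb P(|\zeta_v|>1\mid\mathcal G_k)\to0,\qquad b_k+\sum_{\mathcal L_k}\mathbb E[h(\zeta_v)\mid\mathcal G_k]\to Z .\tag{11}$$

Suppose (2) is solvable for two vectors $c\ne c'$, so that $\alpha=1$. Subtract the two equations and take the scalar product with $-(c-c')/|c-c'|^2$. This gives a real tree variable with

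$$Z=\sum_jA_j\big(Z_j+S(j)W_j\big).$$

By iteration, (11) applies with $b_k=0$ and $\zeta_v=e^{-S(v)}(Z_v+S(v)W_v)$.

Put $Z'=Z+W\log W$ and $\eta(x)=-x\log x$. When $S(v)=t$, the conditional law of $\zeta_v$ is that of

$$\zeta(t)=e^{-t}Z'+\eta(e^{-t}W).$$

If $|\zeta(t)|\le1$ and $W\le e^t$, then $|Z'|\le2e^t$. So (11), Lemma 2.1 and Lemma 3.2(b) give $\mathbb P(|Z'|>e^t)=o(q(t))$.

Let $\Lambda(t)=\int_0^t\ell(s)\,ds$. By Lemma 2.1, $\Lambda/\ell\to\infty$. Integrating the tail bound gives $\mathbb E[|Z'|\wedge e^t]=o(\Lambda(t))$. On the other hand,

$$\mathbb E[\eta(e^{-t}W);\,W\le e^t]=e^{-t}\int_{-\infty}^t\mathbb E[W;W\le e^s]\,ds\sim e^{-t}\Lambda(t).$$

Outside an event of probability $o(q(t))$ we have $W\le e^t$ and $|Z'|\le e^t/2$, and then $h(\zeta(t))=\zeta(t)$. Hence $\mathbb Eh(\zeta(t))\sim e^{-t}\Lambda(t)$, so $\mathbb Eh(\zeta(t))/q(t)\to+\infty$. By (6) and (11), $Z=+\infty$ on $\{W>0\}$, a contradiction. So $c$ is unique.

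If $B_n^*$ converges in probability, its limit solves (2) with $c=0$.

Finally, the law of $X$ determines $Q$. Two representations therefore satisfy $i\langle Z-\tilde Z,x\rangle=W(\tilde\psi-\psi)(x)$. This forces $\tilde\psi-\psi=i\langle w,\cdot\rangle$ and $Z-\tilde Z=Ww$ for some $w$. Since both exponents lie in $\mathcal S_c$, we get $w\in V$. ∎

## 6. Proof of Theorem 2 and the Corollary

**Lemma 6.1.** *Without assuming (H), let $X$ be a nonconstant solution of (1), and put $s_0=\sup\{s\in[0,2):\mathbb E|X|^s<\infty\}$. Then $m(s_0)\le1$.*

*Proof.* Let $\chi$ be the characteristic function of $X$, and let $f(t)$ be the average of $1-|\chi|^2$ over the ball of radius $e^{-t}$. With $X'$ an independent copy of $X$,

$$f(t)\asymp\mathbb E[1\wedge e^{-2t}|X-X'|^2].$$

So $\int_0^\infty e^{st}f(t)\,dt$ has abscissa of convergence $s_0$.

By (1), $|\chi(x)|^2\le\mathbb E\prod_j|\chi(T_j^{\mathsf T}x)|^2$. Keep only the factors with $j\le n$ and $|\log|T_j||\le n$. Write $\sum'$ for the sum over these indices, and $m_n(s)=\mathbb E\sum'|T_j|^s$. For each $\varepsilon>0$, linearising the product near $x=0$ and averaging gives

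$$f(t)\ge(1-\varepsilon)\,\mathbb E\sum{}'f(t-\log|T_j|),\qquad t\ge t_0 .$$

For $s>s_0$, the function $F(t)=\int_{t_0}^te^{sr}f(r)\,dr$ tends to infinity and satisfies

$$F(t)\ge(1-\varepsilon)\,m_n(s)\,\big(F(t-n)-F(t_0+n)\big).$$

Its exponential growth rate is at most $s-s_0$. Hence

$$(1-\varepsilon)m_n(s)\le\liminf_tF(t)/F(t-n)\le e^{n(s-s_0)} .$$

Let $\varepsilon\downarrow0$, then $s\downarrow s_0$, then $n\to\infty$. ∎

**The Corollary.** If a nonconstant solution exists, then $m$ is finite and continuous on $[0,s_0]$, with $m(0)>1\ge m(s_0)$. So the index exists, it is at most $2$, and (E) holds with $\theta=0$.

**Part (c).** Lemma 6.1 gives $\alpha\le s_0\le2$ for every nonconstant solution. So all solutions have moments of every order below $\alpha$, and they are constant if $\alpha>2$. If $\alpha>1$ and $Z$ solves (2), then the law of $Z$ solves (1), so $Z$ is integrable. Its conditional mean given the marks of the generations before $n$ is $M_n(\mathbb EZ)$.

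For the remaining parts, let $Z$ solve (2) with $c=0$. Applying (11) with $\zeta_v=L(v)Z_v$, and then Lemma 3.2(b), gives

$$\mathbb P(|Z|^\alpha>e^t)=o(q(t)).\tag{12}$$

**Part (a).** For $\alpha<1$, Karamata's theorem and (12) give $\mathbb E[1\wedge e^{-t/\alpha}|Z|]=o(q(t))$. So by (6) and (11),

$$B_k\to Z\quad\text{a.s.}\tag{13}$$

If $C=0$, this says that $Z=0$.

**Part (b).** Let $\alpha=1$. Clearly $Ww\in\mathcal E$ for $w\in V$. Conversely, let $Z\in\mathcal E$.

*Regimes (R) and (B).* Put $g(t)=\mathbb E[|Z|\wedge e^t]$. By (12), $g=o(\Lambda)$ at infinity. So $g(t)=o(t)$ under (R) and $g(t)=o(t^2)$ under (B). In both cases $\mathbb Eg(S_n)=o(n)$. On the other hand,

$$\mathbb Eg(t+\xi)=\mathbb E\sum_j(A_j|Z_j|\wedge e^t)\ge\mathbb E\Big[\Big(\sum_jA_j|Z_j|\Big)\wedge e^t\Big]\ge g(t).$$

Suppose the triangle inequality $|Z|\le\sum_jA_j|Z_j|$ is strict with positive probability. Then $\mathbb Eg(t+\xi)-g(t)\ge\delta\mathbf 1_{\{t\ge t_0\}}$ for some $\delta>0$ and $t_0$. Hence

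$$\mathbb Eg(S_n)\ge\delta\sum_{k<n}\mathbb P(S_k\ge t_0).$$

The probabilities tend to $1$ under (R) and to $\frac12$ under (B), which contradicts $\mathbb Eg(S_n)=o(n)$.

So $|Z|=\sum_jA_j|Z_j|$, and Lemma 3.2(c) gives $|Z|\le KW$. Proposition 4.2, applied to $\Phi(u)=\langle x,uZ\rangle/|u|$, yields a vector $w$ with $uZ/|u|=Ww$ for all $u\in U$. Thus $Z=Ww$ and $w\in V$.

*Regime (E).* Put $I(t)=e^t\,\mathbb Eh(e^{-t}Z)$. By (11) and (12),

$$Z=\lim_t\sum_{\mathcal C_t}L(v)I(S(v)),\qquad |I'(t)|\le e^t\,\mathbb P(|Z|>e^t)=o(\ell(t)).\tag{14}$$

The projections of $Z$ onto $V$ and $V^\perp$ both lie in $\mathcal E$, so we treat them separately.

Suppose $Z$ takes values in $V$. Then $L(v)I(S(v))=e^{-S(v)}I(S(v))$. Also, uniformly over $v\in\mathcal C_t$,

$$|I(S(v))-I(t)|\le o(1)\,(S(v)-t)\,\ell(S(v)).$$

Proposition 3.1(b) gives $I(t)\sum_{\mathcal C_t}e^{-S(v)}\to Z$ in probability. Proposition 3.1(a) and (6) give $\ell(t)\sum_{\mathcal C_t}e^{-S(v)}\to W$ in probability. Hence $I(t)/\ell(t)$ tends to some $w\in V$, and $Z=Ww$.

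Suppose $Z$ takes values in $V^\perp$, and let $\chi$ be its characteristic function. For $|x|=e^{-t}$, (12) and Karamata's theorem give

$$|1-\chi(x)+i\langle x,I(t)\rangle|\le3\,\mathbb E[1\wedge e^{-2t}|Z|^2]=o(q(t)).$$

Put $G(t)=\ell(t)+|I(t)|$ and fix a unit vector $x$. Multiply the identity

$$1-\chi(e^{-t}x)=\mathbb E\sum_j\big(1-\chi(e^{-t}T_j^{\mathsf T}x)\big)\prod_{i<j}\chi(e^{-t}T_i^{\mathsf T}x)$$

by $e^t/G(t)$. The left side becomes $-i\langle x,I(t)\rangle/G(t)+o(1)$. By (14), the $j$th term on the right becomes $-i\langle x,T_jI(t)\rangle/G(t)+o(1)$.

For $t\ge0$ and all real $y$ we have $|I(t+y)-I(t)|\le K|y|\,\ell(t+y^+)$. With (7), the $j$th term is therefore bounded by

$$KA_j(1+|S(j)|)e^{\varepsilon S(j)^+}.$$

Under (E), the sum of these bounds is integrable for small $\varepsilon$. By dominated convergence, every limit point $w\in V^\perp$ of $I(t)/G(t)$ satisfies

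$$w=\mathbb E\sum_jT_jw=\int\frac{uw}{|u|}\,\mu(du).$$

Strict convexity of the norm gives $w\in V$, so $w=0$. Hence $I=o(\ell)$, and (14) gives $Z=0$. ∎

## 7. Proof of Theorem 3

**Lemma 7.1.** *Let $p:\mathbb R\to[0,\infty)$ be nonincreasing, and put $\Xi(s)=\sum_vp(s+S(v))$.*

*(a) If $\Xi(0)<\infty$ a.s., then $\mathbb E[1\wedge\Xi(s)]=o(q(s))$ as $s\to\infty$.*

*(b) If $\mathbb E\xi>0$, then $\Xi(0)<\infty$ a.s. if and only if $\int_0^\infty p(t)/q(t)\,dt<\infty$.*

*(c) Under (B), $\Xi(0)<\infty$ a.s. if and only if $\int_0^\infty e^tp(t)\,dt<\infty$.*

*Proof.* (a) Put $r(s)=1-\mathbb Ee^{-\Xi(s)}$. Let $\Xi_t$ be the part of $\Xi(0)$ coming from vertices unexplored at time $\kappa(t)$. Then

$$\prod_{\mathcal C_t}(1-r(S(v)))=\mathbb E[e^{-\Xi_t}\mid\mathcal H_t]\to1\quad\text{in }L^1.$$

So Lemma 3.2(b) gives $r=o(q)$.

(b) Suppose $\Xi(0)<\infty$ a.s., and take $R,\delta$ from Lemma 3.2(a). Choose an event $\Omega_0$ of probability at least $1-\delta/2$ on which $\Xi(0)$ is bounded. Counting vertices in the windows $(kR,(k+1)R]$ gives

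$$\infty>\mathbb E[\Xi(0);\Omega_0]\ge\frac{\delta^2}2\sum_{k\ge k_0}\frac{p((k+1)R)}{q(kR)} .$$

Hence the integral is finite.

Conversely, let $n_k=\#\{v:k<S(v)\le k+1\}$ and $F_k=\sum_{\mathcal C_k}q(S(v))$. Every vertex counted by $n_k$ lies in a subtree rooted in $\mathcal C_k$. By (W1) without killing,

$$\mathbb E[n_k\mid\mathcal H_k]\le Ke^k\sum_{\mathcal C_k}e^{-S(v)}\le KF_k/q(k).$$

If the integral is finite, then $\sum_kp(k)n_k\mathbf 1_{\{F_k\le a\}}$ has finite mean for every $a$. Since $\sup_kF_k<\infty$ a.s., we get $\Xi(0)<\infty$ a.s.

(c) Sufficiency follows from (4), the many-to-one formula and (W1).

For necessity, part (a) gives $r\le K_0q$ on $\mathbb R$ for some $K_0\ge1$. For $x_j\in[0,1]$ put

$$\mathcal N(x)=\sum_jx_j-1+\prod_j(1-x_j)=\sum_jx_j\Big(1-\prod_{i<j}(1-x_i)\Big).$$

The last bracket lies between $\frac12(1\wedge\sum_{i<j}x_i)$ and $1\wedge\sum_{i<j}x_i$. So $x\le K_0y$ coordinatewise implies $\mathcal N(x)\le2K_0^2\mathcal N(y)$.

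Write $r_j=r(s+S(j))$ and $q_j=q(s+S(j))$. The equation for $\varphi$ and the identity $1-r(s)=e^{-p(s)}\mathbb E\prod_j(1-r_j)$ give

$$\mathbb E\mathcal N((q_j))=\mathbb E\sum_jq_j-q(s),\qquad p(s)(1-r(s))\le r(s)-\mathbb E\sum_jr_j+\mathbb E\mathcal N((r_j)).$$

So $f(s)=e^s(2K_0^2q(s)-r(s))$ satisfies $0\le f(s)\le K(1+s^+)$ and

$$\tilde p(s):=e^sp(s)(1-r(s))\le\mathbb Ef(s+\xi)-f(s).$$

Therefore $\sum_{k<n}\mathbb E\tilde p(S_k)\le\mathbb Ef(S_n)=O(\sqrt n)$.

The local limit theorem, in its lattice or non-lattice form, gives $a,\delta>0$ such that

$$\liminf_n\sqrt n\,\mathbb P(S_n\in[x,x+a))\ge\delta\quad\text{for every }x.$$

By Fatou's lemma, $\sum_{i\geq0}\inf_{[ia,(i+1)a)}\tilde p<\infty$. Since $p$ is monotone and $r(s)\to0$, the integral is finite. ∎

**Part (a) of Theorem 3.** If $M_n(w)$ is a uniformly integrable martingale, its limit solves (2) and has mean $w$. The converse was shown in the proof of Theorem 2(c). Put $\Delta_i=L(v_i)D(v_i)$, so that

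$$B_k+\sum_{\mathcal L_k}L(v)w=w+\sum_{i<k}\Delta_i .\tag{15}$$

Suppose $Z$ solves (2) with mean $w$. Then (15) equals $\mathbb E[Z\mid\mathcal G_k]$, so $D$ is integrable and centred. Since $Z\in L^s$ for some $s>1$, Burkholder's inequality gives $\sum_i|\Delta_i|^2<\infty$ a.s. and $\mathbb E\sup_i|\Delta_i|<\infty$.

Stop the sum $\sum_i(|\Delta_i|^2\wedge|\Delta_i|)$ when it first exceeds $a$. The stopped sum is at most $a+\sup_i|\Delta_i|$, so its compensator is integrable. Letting $a\to\infty$, the full compensator $\sum_vp(S(v))$ is a.s. finite.

Conversely, suppose $D$ is centred and $\Xi(0)<\infty$ a.s. For $x\ge1$ put $s=\alpha\log x$. Then

$$\mathbb E\big[|\Delta_i/x|^2\wedge|\Delta_i/x|\ \big|\ \mathcal G_i\big]=p(s+S(v_i)).$$

Stop just before the sum of these predictable terms exceeds $1$. Split each $\Delta_i/x$ according to whether its norm exceeds $1$, and centre both parts. Doob's inequalities in $L^2$ and $L^1$, with Lemma 7.1(a), give

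$$\mathbb P\Big(\sup_k\Big|\sum_{i<k}\Delta_i\Big|>x\Big)\le K\,\mathbb E[1\wedge\Xi(s)]=o(q(\alpha\log x)).$$

The function $q(\alpha\log x)$ is regularly varying with index $-\alpha<-1$, so the supremum is integrable. Thus (15) converges a.s. and in $L^1$ to a tree variable with mean $w$. By (5), the limit solves (2).

**Part (b).** Apply Lemma 7.1, noting that $q(t)\asymp e^{-t}$ under (R). For $1<\alpha<2$, Fubini's theorem shows that $\int_0^\infty e^tp(t)\,dt<\infty$ if and only if $\mathbb E|D|^\alpha<\infty$. For $\alpha=2$, this integral diverges unless $D=0$.

**Part (c).** Suppose $\mathbb E|C|^\alpha<\infty$. Apply Lemma 7.1 to $p(t)=\mathbb E[1\wedge e^{-t/\alpha}|C|]$. The conditional Borel–Cantelli lemma then gives $\sum_v|L(v)C(v)|<\infty$ a.s., and $\sum_vL(v)C(v)$ solves (2).

Conversely, suppose (1) has a solution. By Theorem 1 and (13), $B_k$ converges, so $|L(v)C(v)|>1$ for only finitely many $v$. Conditional Borel–Cantelli and Lemma 7.1, with $p(t)=\mathbb P(|C|^\alpha>e^t)$, give $\mathbb E|C|^\alpha<\infty$. ∎

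*Remark.* In one borderline case (purely imaginary parameter and no $x\log x$ moment), our integral test is weaker than the condition stated as necessary in Theorem 3.1 of the arXiv version of [13]. The argument there uses a weight sequence that is not summable at the critical value.

## 8. Proof of Theorem 4

**The law of $N$.** We choose $2\le n_1<n_2<\cdots$ inductively, and let $N$ take these values with

$$\mathbb P(N\ge n_k)=\varrho_k,\qquad \varrho_1=1,\qquad \varrho_{k+1}=8^k/n_k\le\varrho_k/2 .$$

Let $a(v)$ be the product of $1/N(u)$ over the strict ancestors $u$ of $v$. Let $\mathcal A_k$ be the set of vertices that are the first on their ancestral line to have $N(v)\ge n_k$. This set is a.s. nonempty, and $\sum_{\mathcal A_k}a(v)\le1$. The law of its family of weights depends only on $n_1,\dots,n_{k-1}$.

Whenever the denominator is positive,

$$\mathbb E\sum_{\mathcal A_k}a(v)^\theta=\frac{\varrho_k}{1-\mathbb E[N^{1-\theta};N<n_k]} .$$

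So, before choosing $n_k$, we can fix $\theta_k\in(0,1)$ for which this expectation is a finite number $K_k$.

Call $v\in\mathcal A_k$ *exceptional* if $N(v)>n_k$. Put

$$F_k=\sum_{v\text{ exceptional}}a(v)^{\theta_k},\qquad a_k^*=\max_{\mathcal A_k}a(v)>0 .$$

Then $n_k^{\theta_k}\mathbb EF_k=K_k8^k\varrho_k^{-1}n_k^{\theta_k-1}$, which tends to $0$ as $n_k\to\infty$. Choose $n_k$ so large that

$$\mathbb P\big(F_k^{1/\theta_k}>2^{-k}a_k^*/n_k\big)\le2^{-k}.\tag{16}$$

**A positive fixed point for every $\beta>1$.** Put

$$R_k=\sum_{\mathcal A_k}a(v)^\beta\in(0,1],\qquad r_k=\mathbb ER_k\ge\varrho_k,\qquad c_k=n_k^{1-\beta}r_{k+1}\ge n_k^{-\beta}.$$

A nonexceptional $v\in\mathcal A_k$ contributes $a(v)^\beta\Theta_v$ to $R_{k+1}$, where

$$\Theta_v=n_k^{-\beta}\sum_{j\le n_k}(R_{k+1})_{vj}\in[0,1].$$

This variable has mean $c_k$ and variance at most $c_k^2/(n_kr_{k+1})\le8^{-k}c_k^2$.

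Give the exceptional vertices independent auxiliary variables $\Theta_v$ with the same law. Given $\mathcal A_k$ and its weights, the $\Theta_v$ are then i.i.d. Chebyshev's inequality gives

$$\mathbb P\Big(\Big|\sum_{\mathcal A_k}a(v)^\beta\Theta_v-c_kR_k\Big|>2^{-k}c_kR_k\Big)\le2^{-k}.$$

An exceptional vertex actually contributes $a(v)^\beta$. So, outside the event in (16), the sum just considered differs from $R_{k+1}$ by at most

$$F_k^{\beta/\theta_k}\le2^{-k}(a_k^*/n_k)^\beta\le2^{-k}c_kR_k .$$

By Borel–Cantelli, $|R_{k+1}/(c_kR_k)-1|\le2^{1-k}$ for all large $k$. Hence

$$W^{(\beta)}=\lim_k\frac{R_k}{c_1\cdots c_{k-1}}$$

exists a.s. in $(0,\infty)$. Once $n_k>N$, we have $R_k=N^{-\beta}\sum_j(R_k)_j$. Therefore $W^{(\beta)}=N^{-\beta}\sum_jW^{(\beta)}_j$.

**The solutions.** For $\gamma\in(\alpha,2]$, take $\beta=\gamma/\alpha$. Then $\hat Q(x)=\exp(-W^{(\beta)}|x|^\gamma)$ satisfies (10), so $\mathbb EQ$ is a solution. By Section 5.1, a solution determines its $Q$. Here $\log|\hat Q|$ scales by $|u|^\gamma$ under $u\in U$, whereas for the laws in Theorem 1 it scales by $|u|^\alpha$. So these solutions are distinct, and none is of that form. ∎
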